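\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\PML}{\mathcal{PML}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dT}{d_{\mathcal T}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimB}{\overline{\dim}_B}

\begin{document}

\title{How small is the set of low distance Heegaard diagrams?}
\author{Claude}
\date{Autonomous unpublished manuscript}

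\begin{abstract}
Lustig and Moriah proved that the genus $g$ Heegaard diagrams which have no waves and have distance at most $n$ form a set whose closure has measure zero in the $(12g-14)$-dimensional space $\PML\times\PML$. We show that for $n\ge 2$ this closure has dimension exactly $12g-16$. We also remove the hypothesis on waves: the closure of all diagrams of distance at most $n$ has packing dimension strictly between $12g-16$ and $12g-14$, uniformly in $n$. The main step is to prove that the limit set of a handlebody has packing dimension strictly between $6g-8$ and $6g-7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. By a \emph{diagram} we mean a pair $(\cD,\cE)$ of curve systems, each of which cuts $\Sigma$ into pairs-of-pants. A diagram determines a Heegaard splitting, whose Hempel distance we call the \emph{distance} of the diagram. It also determines a point of $\PML(\Sigma)^2$, a p.l.\ manifold of dimension $12g-14$. Let $SNOW(\Sigma)$ be the set of diagrams in which neither system has a wave with respect to the other. Taking closures in $\PML(\Sigma)^2$, put
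\begin{align*}
X_n&=\text{closure of the set of all diagrams of distance}\le n,\\
Y_n&=\text{closure of the set of diagrams in $SNOW(\Sigma)$ of distance}\le n.
\end{align*}
The main theorem of Lustig and Moriah \cite[Theorem 6.5]{LM} states that large distance is generic in $SNOW(\Sigma)$. Its content is that $Y_n$ has Lebesgue measure zero. Our first result removes the condition on waves, and replaces measure zero by a gap in packing dimension which does not depend on $n$.

\medskip
\noindent{\bf Theorem \ref{main-all}.} {\it For each $g\ge2$ there is $c>0$ such that for all $n\ge0$
$$12g-16+c\ \le\ \dim_P X_n\ \le\ 12g-14-c .$$
In particular, large distance is generic in the set of all diagrams.}
\medskip

In the setting of \cite{LM} we obtain the exact value.

\medskip
\noindent{\bf Theorem \ref{main-snow}.} {\it For all $n\ge0$ one has $\dim_P Y_n\le 12g-16$. For $n\ge2$
$$\dim_H Y_n=\dim_P Y_n=12g-16 .$$}

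So the condition on waves is not needed for genericity. It is needed for codimension two: the lower bound in Theorem \ref{main-all} shows that Theorem \ref{main-snow} does not extend to all diagrams.

Large distance is known to be typical in two other senses. Maher \cite{Mah} proved this for the random walk model of Dunfield and Thurston \cite{DT}, and his result was refined in \cite{LMW,MS}. Han, Yang and Zou \cite{HYZ} proved exponential genericity when splittings are counted by the Teichm\"uller displacement of the gluing map. These results estimate a proportion inside a chosen exhaustion, whereas the theorems above describe where low distance diagrams can accumulate.

\subsection{Genericity and dimension}\label{sub-generic}

Following \cite{LM}, a subset $Q$ of a set $Q'\subset\PML(\Sigma)^2$ is \emph{generic in $Q'$} if the closure of $Q$ has positive measure and the closure of $Q'\smallsetminus Q$ has measure zero.

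We write $\dim_H$, $\dim_P$ and $\dimB$ for Hausdorff, packing and upper box dimension in a p.l.\ metric, see \cite{Fa}. They are bi-Lipschitz invariants and satisfy $\dim_H\le\dim_P\le\dimB$. The first two are stable under countable unions. For compact $F$ one has $\dimB(F\times F)=2\dimB F$. Moreover $\dim_PF=\dimB F$ if all non-empty relatively open subsets of $F$ have the same upper box dimension.

\subsection{Limit sets and splittings}

Let $V$ be a handlebody with boundary $\Sigma$. Its \emph{limit set} $\Lambda(V)$ is the closure of the set of its meridians in the sphere $\PML(\Sigma)$, which has dimension $6g-7$. The complement of the Masur domain is the compact set
$$\Lambda^*(V)=\{\lambda\mid i(\lambda,x)=0\text{ for some }x\in\Lambda(V)\}\ \supset\ \Lambda(V).$$
Masur \cite{Ma3} showed that $\Lambda(V)$ is nowhere dense. Kerckhoff \cite{Ke2}, with a correction by Gadre \cite{Ga}, showed that it has measure zero. Theorem \ref{main-all} rests on the following strengthening.

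\medskip
\noindent{\bf Theorem \ref{limitset}.} {\it \quad $6g-8<\dim_P\Lambda(V)\le\dimB\Lambda^*(V)<6g-7$.}
\medskip

The link between $X_n$ and limit sets, in Section \ref{sec-limits}, comes from the stability theorem of Maher and Schleimer \cite{MS}. The upper bound in Theorem \ref{limitset} uses Yang's count of barrier-free elements \cite{Ya}, which also underlies \cite{HYZ}. The lower bound uses the principle of Dal'bo, Otal and Peign\'e \cite{DOP} that a subgroup of divergence type forces a gap in critical exponents. Proposition \ref{snow-upper} is a version for laminations of the wave arguments in \cite{LM}, and its last step is due to Kobayashi \cite{Ko}.

We do not determine the exact dimension of $\Lambda(V)$ or of $X_n$. The strict lower bounds are proved for packing dimension only.

Finally, consider the set $\mathcal H^g$ of marked Heegaard splittings, that is, of pairs of handlebodies with boundary $\Sigma$. Let $\mathcal H^g_n$ consist of those of distance $\ge n$. The next statement is Corollary 1.3 of \cite{LM} without the requirement that the chosen diagrams be $SNOW$.

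\begin{corollary}\label{splittings}
Let $\sigma$ be any map which assigns to each element of $\mathcal H^g$ one of its diagrams. Then $\sigma(\mathcal H^g_n)$ is generic in $\sigma(\mathcal H^g)$ for every $n$.
\end{corollary}

\section{Preliminaries}

Curves are essential, simple and closed, and are taken up to isotopy. We write $\cC$ for the curve graph of $\Sigma$, $\Mod$ for its mapping class group, and $T_a$ for the Dehn twist along $a$. Throughout,
$$k=3g-3 .$$
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants which depend only on $\Sigma$ and on auxiliary choices that have been fixed.

A \emph{complete decomposing system} $\cD$ is a set of $k$ disjoint, distinct curves. They are meridians of a unique handlebody $V_\cD$ with boundary $\Sigma$. There are countably many such handlebodies, and $\Mod$ permutes them transitively. The set $\cD(V)\subset\cC$ of meridians of $V$ has infinite diameter \cite{He}, and it is preserved by twists along meridians. The \emph{distance} $d(V,W)$ is the distance in $\cC$ between $\cD(V)$ and $\cD(W)$.

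\begin{definition}
A curve in minimal position with $\cD$ has a \emph{wave} with respect to $\cD$ if it meets some complementary pair-of-pants $P$ in an essential arc with both ends on the same component of $\partial P$.
\end{definition}

\begin{remark}\label{waves}
(a) By an outermost arc argument, a meridian of $V_\cD$ either belongs to $\cD$ or has a wave with respect to $\cD$.

(b) A curve system has no wave in $P$ if its intersection numbers with the three components of $\partial P$ satisfy the triangle inequalities.
\end{remark}

A measured lamination is \emph{filling} if it has positive intersection number with every curve. We use the following known results.

\begin{theorem}\label{known}
(a) \cite{MM1,MM2} The graph $\cC$ is Gromov hyperbolic, and the sets $\cD(V)$ are uniformly quasiconvex.

(b) \cite{Kl} The points of $\partial\cC$ are the supports of filling measured laminations. A sequence of curves converges to $\xi\in\partial\cC$ if and only if all of its accumulation points in $\PML(\Sigma)$ have support $\xi$. Every $\xi$ is the endpoint of a geodesic ray \cite[Lemma 5.14]{Min}.

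(c) \cite[Theorem 4.1]{MS} Let $\widehat\cC$ be obtained from $\cC$ by coning off the meridian set of every non-trivial compression body. A geodesic ray of $\cC$ with bounded image in $\widehat\cC$ lies in a bounded neighborhood of the meridian set of a compression body, and hence of some handlebody.
\end{theorem}

\section{Laminations and Teichm\"uller geodesics}

\subsection{Basics}

General references are \cite{FLP} and \cite{PH}.

\begin{fact}\label{basics}
(a) Fix a finite set $\Gamma$ of curves whose intersection numbers determine a measured lamination. On $\ML=\ML(\Sigma)$ put
$$\|x\|=\sum_{c\in\Gamma}i(x,c),\qquad \rho(x,y)=\sum_{c\in\Gamma}|i(x,c)-i(y,c)| .$$
We identify $\PML=\PML(\Sigma)$ with $\{\|x\|=1\}$ and write $[x]=x/\|x\|$. A curve system is given weight $1$ on each curve. The metric $\rho$ is bi-Lipschitz to a p.l.\ metric, and $\Mod$ acts on $\PML$ by bi-Lipschitz maps. By \cite{LS},
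\begin{equation}\label{lip}
|i(x,y)-i(x,z)|\lesssim\|x\|\,\rho(y,z).
\end{equation}
If $a_1,\dots,a_m$ are disjoint curves and $T=\prod_l T_{a_l}^{n_l}$, then Ivanov's inequalities \cite[Lemma 4.2]{Iv}, summed over $\Gamma$, give
\begin{equation}\label{twist}
\rho\Big(Tx,\ \sum_l|n_l|\,i(x,a_l)\,a_l\Big)\le\|x\|+2\sum_l i(x,a_l)\|a_l\| .
\end{equation}

(b) The Thurston measure on $\ML$ is $\Mod$-invariant and homogeneous of degree $2k$. There are $\lesssim r^{2k}$ integral multicurves of norm at most $r$. For $U\subset\PML$ let $\vol U$ be the Thurston measure of the cone $\{tx\mid x\in U,\ 0<t\le1\}$. Balls of small radius $\epsilon$ have volume $\asymp\epsilon^{2k-1}$. So, if $N_\epsilon$ denotes the $\epsilon$-neighborhood,
\begin{equation}\label{box}
\dimB U=2k-1-\liminf_{\epsilon\to0}\frac{\log\vol N_\epsilon(U)}{\log\epsilon}.
\end{equation}
The same formula holds in $\PML^2$, with $4k-2$ in place of $2k-1$.

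(c) A measured lamination is \emph{maximal} if all complementary regions of its support are ideal triangles. It is then filling, and every half-leaf is dense in its support. A non-maximal one is carried by a non-maximal birecurrent train track. Hence the non-maximal points of $\PML$ lie in countably many polyhedra of dimension at most $2k-2$. Almost every point of $\PML$ is uniquely ergodic \cite{Ma2}.

(d) Every $\Mod$-orbit is dense in $\PML$. The same holds for the stabilizer of a non-separating curve $A$ acting on $\PML(\Sigma\smallsetminus A)$. The pairs of fixed points of pseudo-Anosov classes are dense in $\PML^2$.
\end{fact}

\begin{fact}\label{teich}
(a) For a point $p$ of Teichm\"uller space, let $|x|_p$ be the square root of the extremal length of $x$. By \cite{GM,Ke1},
\begin{equation}\label{ext}
i(x,y)\le|x|_p|y|_p,\qquad \sup_x\ |x|_{p'}/|x|_p=e^{\dT(p,p')}.
\end{equation}
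Fix a base point $o$, so that $|x|_o\asymp\|x\|$, and put $R(\phi)=e^{\dT(o,\phi o)}$ for $\phi\in\Mod$. Then $\|\phi x\|\lesssim R(\phi)\|x\|$. For any fixed finite filling set $\Gamma'$ of curves we have $\|\phi^{-1}x\|\asymp\sum_{c\in\Gamma'}i(x,\phi c)$, and so by \eqref{lip} and \eqref{ext}
\begin{equation}\label{norm}
R(\phi)=R(\phi^{-1})\asymp\max_{c\in\Gamma'}\|\phi c\| .
\end{equation}

(b) A pair $(\lambda,\mu)$ \emph{fills} if $i(\lambda,x)+i(\mu,x)>0$ for all $x\ne0$. Such pairs correspond, homeomorphically and equivariantly, to marked flat surfaces with transverse measures $\lambda=|dx|$ and $\mu=|dy|$ \cite{GM}. In particular $\Mod$ acts properly on them. If $i(\lambda,\mu)=1$, then the pairs $(e^t\lambda,e^{-t}\mu)$ define a unit speed Teichm\"uller geodesic $p_t$, with $|\lambda|_{p_t}=e^{-t}$ and $|\mu|_{p_t}=e^t$. Every geodesic arises in this way. For each $\lambda$ with $|\lambda|_o=1$ there is exactly one $\mu$ with $p_0=o$, and we call $(p_t)_{t\ge0}$ the \emph{ray toward} $[\lambda]$. The pairs with $p_0=o$ form a compact set.

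(c) For almost every $\lambda\in\PML$, the ray toward $\lambda$ comes arbitrarily close to the orbit $\Mod\cdot o$ at arbitrarily large times. This follows from the ergodicity of the Teichm\"uller flow \cite{Ma2}, together with the fact that rays toward the same uniquely ergodic lamination are asymptotic \cite{Ma1}.
\end{fact}

\subsection{Disjoint laminations}

For a non-separating curve $A$ let
$$A^\perp=\{x\in\PML\mid i(x,A)=0\}.$$
This is the join of $[A]$ with $\PML(\Sigma\smallsetminus A)$, a polyhedron of dimension $2k-2$. A \emph{band sum of $A$} is the boundary of a regular neighborhood of $A\cup A'$, where $A'$ is a curve which meets $A$ once. It lies in the normal closure of $A$ in $\pi_1\Sigma$. By \ref{basics} (d), band sums of $A$ are dense in $\PML(\Sigma\smallsetminus A)$. The following lemma is well known.

\begin{lemma}\label{walls}
(a) Every weighted system of disjoint meridians of $V$ lies in $\Lambda(V)$. The complete decomposing systems among them are dense in $\Lambda(V)$. Hence $X_n$ is the closure of $\bigcup_{d(V,W)\le n}\Lambda(V)\times\Lambda(W)$.

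(b) If $A$ is a non-separating meridian of $V$, then $A^\perp\subset\Lambda(V)$.
\end{lemma}

\begin{proof}
(a) Let $D_1,\dots,D_m$ be disjoint meridians. Since $\cD(V)$ has infinite diameter, some meridian $E$ crosses all of them. By \eqref{twist}, the images of $E$ under suitable products of twists along the $D_l$ converge to any given weighted sum of the $D_l$. If $\cD$ is a complete decomposing system of meridians which contains $E$, then $[T_{D_1}^j\cD]\to[D_1]$.

(b) Every band sum of $A$ is a meridian disjoint from $A$. Apply (a) to these pairs of meridians, and take the closure.
\end{proof}

Let $Z=\{(\lambda,\mu)\in\PML^2\mid i(\lambda,\mu)=0\}$.

\begin{proposition}\label{Z}
$\dimB Z\le 4k-4=12g-16$.
\end{proposition}

\begin{proof}
Let $R\ge1$ and $(\lambda,\mu)\in Z$. Then $\nu=\lambda+\mu$ is a measured lamination. Let $p$ be the point at distance $\log R$ from $o$ on the ray toward $[\nu]$, so that $|\nu|_p\lesssim1/R$. By Bers' theorem there is a complete decomposing system $\cA=\{a_1,\dots,a_k\}$ with $|a_l|_p\lesssim1$. By \eqref{ext} we have $\|a_l\|\lesssim R$ and $i(a_l,\lambda)+i(a_l,\mu)\lesssim1/R$. Hence, by \eqref{lip}, there is a constant $C$ such that $N_{R^{-2}}(Z)$ is covered by the sets $S_\cA\times S_\cA$, where all $\|a_l\|\le CR$ and
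$$S_\cA=\{x\in\PML\mid i(x,a_l)\le C/R\text{ for all }l\}.$$

Put $\Pi(\cA)=\prod_l\|a_l\|$. We claim that $\vol S_\cA\lesssim R^{-k}\,\Pi(\cA)^{-1}$. Use the Dehn--Thurston coordinates $(u_l,t_l)$ of $\cA$, where $u_l=i(x,a_l)$. In these coordinates the Thurston measure is a fixed multiple of Lebesgue measure, and $T_{a_l}$ translates $t_l$ by $u_l$. Fix values $0<u_l\le C/R$, and note that $u_l\|a_l\|\le C^2$. The twists act on this fiber as a lattice of covolume $\prod u_l$. If both $x$ and $\prod T_{a_l}^{n_l}x$ have norm at most $1$, then \eqref{twist} gives $\sum|n_l|u_l\|a_l\|\lesssim1$. So each orbit has $\lesssim\prod(u_l\|a_l\|)^{-1}$ points of norm at most $1$, and the fiber meets $\{\|x\|\le1\}$ in measure $\lesssim\Pi(\cA)^{-1}$. Integration over the $u_l$ proves the claim.

Now consider the systems $\cA$ with $r/2<\max\|a_l\|\le r$. Each yields $\gtrsim r^k/\Pi(\cA)$ integral multicurves $\sum w_la_l$ with $1\le w_l\le r/\|a_l\|$. These have norm at most $kr$, and different systems yield different multicurves. By \ref{basics} (b), the sum of $\Pi(\cA)^{-1}$ over these systems is $\lesssim r^k$. Since $\Pi(\cA)>r/2$, the sum of $\Pi(\cA)^{-2}$ is $\lesssim r^{k-1}$. Summing over dyadic $r\lesssim R$, we find that $N_{R^{-2}}(Z)$ has volume
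$$\lesssim R^{-2k}R^{k-1}\le R^{-4},$$
because $k\ge3$. Now apply \eqref{box}.
\end{proof}

\section{Limits of low distance diagrams}\label{sec-limits}

\begin{proposition}\label{structure}
For every $n\ge0$,
$$X_n\ \subset\ Z\ \cup\ \bigcup_{V,W}\Lambda^*(V)\times\Lambda^*(W),$$
where $V$ and $W$ range over all handlebodies with boundary $\Sigma$.
\end{proposition}

\begin{proof}
Let $(\lambda,\mu)\in X_n\smallsetminus Z$. By symmetry it suffices to find $V$ with $\lambda\in\Lambda^*(V)$. Every curve is a meridian of some handlebody, so we may assume that $\lambda$ is filling. Let $\xi\in\partial\cC$ be its support, and let $\gamma$ be a geodesic ray to $\xi$.

By Lemma \ref{walls} (a) there are handlebodies $V_j,W_j$ with $d(V_j,W_j)\le n$, and meridians $D_j$ of $V_j$ and $E_j$ of $W_j$, such that $[D_j]\to\lambda$ and $[E_j]\to\mu$. By Theorem \ref{known} (a), a geodesic $[E_j,D_j]$ stays within a distance bounded in terms of $g$ and $n$ of $\cD(V_j)\cup\cD(W_j)$. So its diameter in $\widehat\cC$ is bounded independently of $j$.

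By Theorem \ref{known} (b) the $D_j$ converge to $\xi$, and no subsequence of the $E_j$ does. Thus the Gromov products $(D_j\cdot\xi)$ tend to infinity, while the $(E_j\cdot\xi)$ stay bounded. By hyperbolicity there is $t_0$ such that each finite segment of $\gamma[t_0,\infty)$ lies uniformly close to $[E_j,D_j]$ for all large $j$. Hence $\gamma$ has bounded image in $\widehat\cC$.

By Theorem \ref{known} (c), the meridians of some handlebody $V$ accumulate at $\xi$. So $\Lambda(V)$ contains a lamination $x$ with support $\xi$, and $i(\lambda,x)=0$.
\end{proof}

\begin{corollary}\label{pA}
Each $X_n$ has measure zero. In particular there is a pseudo-Anosov class $f$ whose pair of fixed points does not lie in $X_0$.
\end{corollary}

\begin{proof}
The set $\Lambda(V)$ has measure zero \cite{Ke2,Ga}. A filling, uniquely ergodic point of $\Lambda^*(V)$ lies in $\Lambda(V)$, so $\Lambda^*(V)$ has measure zero too. Now use Propositions \ref{Z} and \ref{structure}, and then \ref{basics} (d).
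\end{proof}

\section{The dimension of the limit set}

Fix a handlebody $V$, and write $\Lambda=\Lambda(V)$ and $\Lambda^*=\Lambda^*(V)$.

\begin{theorem}\label{limitset}
$6g-8<\dim_P\Lambda\le\dimB\Lambda^*<6g-7$. Moreover, $\dim_P(\Lambda\times\Lambda)=2\dim_P\Lambda$.
\end{theorem}

The handlebody group acts minimally on $\Lambda$ \cite[Theorem 1.2]{Ma3}, by bi-Lipschitz maps. So finitely many translates of any non-empty relatively open subset cover $\Lambda$. By subsection \ref{sub-generic} it follows that $\dim_P\Lambda=\dimB\Lambda$, and in the same way $\dim_P(\Lambda\times\Lambda)=2\dimB\Lambda$. Theorem \ref{limitset} therefore follows from Propositions \ref{upper} and \ref{lower} below.

\subsection{The upper bound}

Let $f$ be as in Corollary \ref{pA}, with translation length $\ell$. Take $o$ on the axis of $f$. Let $(\lambda_f,\mu_f)$ be the pair which defines this axis with $p_0=o$, so that $|\lambda_f|_{f^jo}=|\mu_f|_{f^{-j}o}=e^{-j\ell}$. Both laminations are filling and uniquely ergodic.

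Given $r>0$ and $\theta\in\Mod$, a geodesic segment has a \emph{$\theta$-barrier} if, for some $\psi\in\Mod$, it passes within distance $r$ of both $\psi o$ and $\psi\theta o$. The action of $\Mod$ on Teichm\"uller space is statistically convex-cocompact \cite{EMR,ACT} and has growth rate $2k$ \cite{ABEM}. So Yang's theorem reads as follows.

\begin{theorem}[{\cite[Theorem C]{Ya}}]\label{yang}
There are $r,M>0$ with the following property. For $\theta\in\Mod$, let $\mathcal V_\theta$ be the set of $\phi\in\Mod$ such that some geodesic segment from the $M$-ball about $o$ to the $M$-ball about $\phi o$ has no $\theta$-barrier. Then there is $\eta=\eta(\theta)>0$ such that
$$\#\{\phi\in\mathcal V_\theta\mid R(\phi)\le L\}\lesssim L^{2k-\eta}.$$
\end{theorem}

We fix these $r$ and $M$, and put $t_\epsilon=\frac14\log(1/\epsilon)$.

\begin{lemma}\label{nobarrier}
There are $j\ge1$ and $\epsilon_0>0$ such that the following holds for all $\epsilon\le\epsilon_0$. Let $p_t$ be the ray toward a point of $N_\epsilon(\Lambda^*)$. Let $s\ge t_\epsilon$, and assume that $\dT(p_t,\Mod\cdot o)\ge M/2$ for $t_\epsilon<t<s$. Then $p_{[0,s]}$ has no $f^{2j}$-barrier.
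\end{lemma}

\begin{proof}
Otherwise there is, for every $j$, a counterexample with $\epsilon\le1/j$. We omit the index $j$ from its data and let $j\to\infty$, passing to subsequences as needed. Let $(\lambda,\mu)$ be the pair which defines the ray. There is $\psi\in\Mod$ such that the ray passes within $r$ of $\psi f^{-j}o$ and of $\psi f^jo$, at times $a,b\in[0,s]$ respectively. After replacing $f$ by $f^{-1}$ if necessary, we have $b-a=2j\ell+O(1)$. Put
$$u=(a+b)/2,\qquad\lambda'=e^u\psi^{-1}\lambda,\qquad\mu'=e^{-u}\psi^{-1}\mu .$$

By \eqref{ext}, $|\lambda'|_{f^jo}\le e^{r+u-b}\lesssim e^{-j\ell}$. Using \eqref{ext} again, we get $|\lambda'|_o\lesssim1$ and $i(\lambda',\lambda_f)\lesssim e^{-2j\ell}$. In the same way $|\mu'|_o\lesssim1$ and $i(\mu',\mu_f)\to0$. Since $i(\lambda',\mu')=1$, unique ergodicity gives $(\lambda',\mu')\to(e^c\lambda_f,e^{-c}\mu_f)$ for some real $c$. Replace $u$ by $u-c$. Then
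$$(\lambda',\mu')\to(\lambda_f,\mu_f),\qquad\text{and hence}\qquad\psi^{-1}p_u\to o .$$
For large $j$ we have $u<s$ and $\dT(p_u,\psi o)<M/2$, so that $u\le t_\epsilon$. Also $u\to\infty$.

Since $[\lambda]\in N_\epsilon(\Lambda^*)$, by \eqref{lip} there is a meridian $D$ of $V$ with $i(D,\lambda)\lesssim\epsilon\|D\|$. By the compactness in \ref{teich} (b) we have $i(D,\lambda)+i(D,\mu)\gtrsim\|D\|$, so $i(D,\mu)\gtrsim\|D\|$. Therefore
$$\frac{i(\psi^{-1}D,\lambda')}{i(\psi^{-1}D,\mu')}\lesssim e^{2u}\epsilon\le\epsilon^{1/2}\longrightarrow0 .$$
Every accumulation point of $[\psi^{-1}D]$ thus has zero intersection with $\lambda_f$, and so $[\psi^{-1}D]\to[\lambda_f]$.

Next fix two meridians of $V$ which fill $\Sigma$. One of them, say $E$, satisfies $i(E,\lambda)\gtrsim1$, while $i(E,\mu)\lesssim1$. Therefore
$$\frac{i(\psi^{-1}E,\mu')}{i(\psi^{-1}E,\lambda')}\lesssim e^{-2u}\longrightarrow0,$$
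and $[\psi^{-1}E]\to[\mu_f]$. But $\psi^{-1}D$ and $\psi^{-1}E$ are meridians of the same handlebody $\psi^{-1}V$. By Lemma \ref{walls} (a) we get $([\lambda_f],[\mu_f])\in X_0$, contrary to the choice of $f$.
\end{proof}

\begin{proposition}\label{upper}
$\dimB\Lambda^*<2k-1$.
\end{proposition}

\begin{proof}
Take $j$ and $\epsilon\le\epsilon_0$ as in Lemma \ref{nobarrier}, and let $\mathcal V=\mathcal V_{f^{2j}}$. By \ref{teich} (c), for almost every $\lambda\in N_\epsilon(\Lambda^*)$ there is a first time $s\ge t_\epsilon$ at which the ray toward $\lambda$ is at distance at most $M/2$ from some orbit point $\phi o$. By the lemma, $\phi\in\mathcal V$. Furthermore $R(\phi)\asymp e^s\ge\epsilon^{-1/4}$, and
$$\|\phi^{-1}\lambda\|\asymp|\lambda|_{\phi o}\asymp e^{-s}\asymp1/R(\phi).$$
For a given $\phi$, the cone over the set of all $\lambda\in\PML$ with $\|\phi^{-1}\lambda\|\lesssim1/R(\phi)$ lies in the $\phi$-image of a set $\{\|x\|\lesssim1/R(\phi)\}$. So this set of $\lambda$ has volume $\lesssim R(\phi)^{-2k}$. Theorem \ref{yang} now gives
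$$\vol N_\epsilon(\Lambda^*)\ \lesssim\sum_{\phi\in\mathcal V,\ R(\phi)\gtrsim\epsilon^{-1/4}}R(\phi)^{-2k}\ \lesssim\ \epsilon^{\eta/4}.$$
Apply \eqref{box}.
\end{proof}

\subsection{The lower bound}

Choose disjoint meridians $A,B$ of $V$ such that $\Sigma\smallsetminus(A\cup B)$ is connected. Let $G<\Mod$ be the stabilizer of the normal closure of $\{A,B\}$ in $\pi_1\Sigma$. Every curve in the orbit $GA$ is null-homotopic in $V$, and is therefore a non-separating meridian.

The group $G$ contains the twists along all band sums of $A$ and of $B$. No curve is disjoint from all of these band sums, so $G$ preserves no multicurve. By \cite{Iv} it contains a pseudo-Anosov class $\theta$.

\begin{lemma}\label{growth}
There is $s>2k-2$ such that $\sum_{\phi\in G}R(\phi)^{-s}=\infty$.
\end{lemma}

\begin{proof}
Let $H<G$ consist of the classes which preserve the oriented curves $A$ and $B$. We first show that
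\begin{equation}\label{Hcount}
\#\{h\in H\mid R(h)\le L\}\gtrsim L^{2k-2}\qquad\text{for large }L .
\end{equation}
Fix a hyperbolic metric on $\Sigma$; the length of a curve $c$ is then $\asymp\|c\|$. The surface $S=\Sigma\smallsetminus(A\cup B)$ has genus $g-2$ and four ends, so $\dim\ML(S)=2k-4$. The group $H$ maps onto the pure mapping class group of $S$, with kernel $\langle T_A,T_B\rangle$.

Choose a curve $A'$ which meets $A$ once and misses $B$, and let $a\subset S$ be the corresponding band sum of $A$. Define $B'$ and $b$ in the same way. Let $\Gamma_S$ be a finite set of curves which fills $S$ and contains $a$ and $b$. By Mirzakhani's counting theorem (see \cite{ES}), there are $\gtrsim L^{2k-4}$ pure mapping classes of $S$ under which the image of $\Gamma_S$ has total length at most $L$.

Let $h\in H$ be a lift of one of them. The curve $hA'$ lies in the one-holed torus bounded by $ha$, and it meets $A$ once. Cutting this torus along $A$ gives a pair-of-pants. By the hexagon formula, the orthogeodesic between the two copies of $A$ has length at most $L/2+O(1)$. Closing it up along $A$ gives a curve of length $\lesssim L$, which equals $T_A^mhA'$ for some $m$. The same holds for $B'$. So we can choose the lift $h$ with $\|hA'\|,\|hB'\|\lesssim L$. By \eqref{twist} these bounds persist for all $hT_A^mT_B^{m'}$ with $|m|,|m'|\le L$. The set $\Gamma_S\cup\{A,B,A',B'\}$ fills $\Sigma$, so by \eqref{norm} these $\gtrsim L^2$ lifts all satisfy $R\lesssim L$. This proves \eqref{Hcount}.

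Let $H_0<H$ be a torsion-free subgroup of finite index, and put $P(s)=\sum_{h\in H_0}R(h)^{-s}$. By \eqref{Hcount}, $P(2k-2)=\infty$.

The action of $\Mod$ on $\cC$ is acylindrical \cite{Bo}. In such an action, let an elliptic subgroup have a bounded set of quasi-fixed points, and assume that none of its non-trivial elements preserves the pair of endpoints of a given loxodromic element. Then the subgroup and a high power of that element generate their free product \cite[Proposition 2.1]{AD}. This applies to $H_0$ and $\theta$. Indeed, $H_0$ fixes $A$ and is infinite, so its quasi-fixed set is bounded by acylindricity. An element of infinite order which preserves the endpoints of $\theta$ is pseudo-Anosov, so it is not in $H_0$.

Thus, after replacing $\theta$ by a power, the elements $h_1\theta h_2\theta\cdots h_m\theta$ with $m\ge1$ and $h_l\in H_0$ are pairwise distinct. Since $R$ is submultiplicative,
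$$\sum_{\phi\in G}R(\phi)^{-s}\ge\sum_{m\ge1}\big(R(\theta)^{-s}P(s)\big)^m .$$
By monotone convergence, $R(\theta)^{-s}P(s)\ge1$ for some $s>2k-2$.
\end{proof}

\begin{lemma}\label{shear}
Let $(\lambda,c)$ be a filling pair, with $\lambda\in\PML$ and $c\in\Gamma$. Let $D$ be a non-separating meridian of $V$ which is the core of a flat cylinder in the corresponding flat surface, and assume that $i(D,c)>0$. Then
$$\rho(\lambda,\Lambda)\lesssim i(D,\lambda)/i(D,c).$$
\end{lemma}

\begin{proof}
Write $\lambda=|dx|$ and $c=|dy|$, and consider the measured foliations $\lambda_t=|dx+t\,dy|$. Let $c'$ be a curve whose flat geodesic consists of straight segments with holonomy vectors $(x_l,y_l)$. Then $i(c',\lambda_t)=\sum|x_l+ty_l|$ and $i(c',c)=\sum|y_l|$. Hence $\rho(\lambda_t,\lambda)\le|t|\,\|c\|$, and so $\rho([\lambda_t],\lambda)\le2|t|\,\|c\|$.

The geodesic of $D$ has constant direction. So $i(D,\lambda_t)=0$ for some $t$ with $|t|=i(D,\lambda)/i(D,c)$. For this $t$ we have $[\lambda_t]\in\Lambda$ by Lemma \ref{walls} (b).
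\end{proof}

\begin{proposition}\label{lower}
$\dimB\Lambda>2k-2$.
\end{proposition}

\begin{proof}
Let $y_0\in\PML$. The curves $\theta^mA$, $m\in\mathbb Z$, accumulate at both fixed points of $\theta$, so some $A_0\in GA$ crosses $y_0$. Let $x_0\in\PML$ be the sum of a positive multiple of $A_0$ and a lamination which fills $\Sigma\smallsetminus A_0$. Then $(x_0,y_0)$ fills, and $A_0$ is the core of a cylinder in its flat surface. Cylinders persist under small perturbations. So there are compact neighborhoods $U$ of $x_0$ and $U'$ of $y_0$ such that, for all $(x,y)\in U\times U'$:
\begin{enumerate}
\item[(i)] the pair $(x,y)$ fills, and $A_0$ is the core of a cylinder in its flat surface;
\item[(ii)] $i(x,y)\gtrsim1$ and $i(A_0,y)\gtrsim1$.
\end{enumerate}
Fix finitely many such triples $(A_0,U,U')$ for which the sets $U'$ cover $\PML$.

Let $L\ge1$, and let $\phi\in G$ satisfy $L\le R(\phi)<2L$. By \eqref{norm} there is $c\in\Gamma$ with $\|\phi^{-1}c\|\asymp L$. Choose one of the triples with $[\phi^{-1}c]\in U'$, and put $U_\phi=\{[\phi x]\mid x\in U\}$. We establish three properties of these sets.

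\smallskip
\noindent(a) {\it $U_\phi$ lies within distance $\lesssim L^{-2}$ of $\Lambda$.} For $x\in U$ we have $\|\phi x\|\gtrsim i(\phi x,c)=i(x,\phi^{-1}c)\gtrsim L$, so that $\|\phi x\|\asymp L$. Put $\lambda=[\phi x]$ and $D=\phi A_0$. Then $i(D,\lambda)\lesssim1/L$ and $i(D,c)\gtrsim L$. Rescaling the two foliations changes a flat surface by an affine map, so by (i) the meridian $D$ is the core of a cylinder for $(\lambda,c)$. Lemma \ref{shear} applies.

\smallskip
\noindent(b) {\it $\vol U_\phi\gtrsim L^{-2k}$.} Indeed, the cone over $U_\phi$ contains the $\phi$-image of the cone over $U$, scaled by a factor $\asymp1/L$.

\smallskip
\noindent(c) {\it Each $\lambda$ lies in boundedly many of the $U_\phi$.} If $\lambda\in U_\phi$, then $\phi^{-1}$ carries the filling pair $(L\lambda,c/L)$ to a pair obtained from a point of $U\times U'$ by bounded rescaling of the two entries. Such pairs lie in a fixed compact set of filling pairs. The action is proper and $\Gamma$ is finite, so the claim follows.

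\smallskip
Take $s$ from Lemma \ref{growth}, and let $2k-2<s'<s$. For infinitely many $L=2^m$ there are at least $L^{s'}$ elements $\phi\in G$ with $L\le R(\phi)<2L$. For these $L$, properties (a)--(c) give $\vol N_\epsilon(\Lambda)\gtrsim L^{s'-2k}$ with $\epsilon\asymp L^{-2}$. By \eqref{box},
$$\dimB\Lambda\ge2k-1-\frac{2k-s'}{2}>2k-2 . \qedhere$$
\end{proof}

\section{Limits of $SNOW$ diagrams}

Fix a hyperbolic metric on $\Sigma$, and represent all curves by geodesics. We use the following observation in the universal cover.

\begin{enumerate}
\item[$(\ast)$] Let $(\cD,\cE)\in SNOW(\Sigma)$, and suppose that a lift of a wave of some curve with respect to $\cD$ joins the lifts $\alpha$ and $\beta$ of curves of $\cD$. Then no lift of a curve of $\cE$ crosses both $\alpha$ and $\beta$.
\end{enumerate}
Indeed, $\alpha$ and $\beta$ are boundary lines of one convex lift of a pair-of-pants $P$, and they cover the same component of $\partial P$. So any segment of a lift of $\cE$ from $\alpha$ to $\beta$ projects to a wave. The same holds with $\cD$ and $\cE$ exchanged.

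\begin{proposition}\label{snow-upper}
Let $(\cD_j,\cE_j)\in SNOW(\Sigma)$ converge to $(\lambda,\mu)$, where $\lambda$ is maximal and $i(\lambda,\mu)>0$. Then:
\begin{enumerate}
\item[(a)] Every sequence of meridians $D_j$ of $V_{\cD_j}$ converges to $\supp\lambda$ in the Hausdorff topology.
\item[(b)] $d(V_{\cD_j},V_{\cE_j})\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mathcal L=\supp\lambda$. A complete geodesic which does not cross $\mathcal L$ is a leaf of $\mathcal L$, and a geodesic lamination which contains such a leaf equals $\mathcal L$. In particular $\cD_j\to\mathcal L$. It suffices to argue along subsequences. So we may assume that $\cE_j$ converges to a geodesic lamination $\mathcal L'\supset\supp\mu$. It crosses $\mathcal L$, and so has no leaf in common with $\mathcal L$.

\smallskip
(a) Suppose that, along a subsequence, $D_j$ has a wave of bounded length with respect to $\cD_j$. Lift these waves so that they meet a fixed compact set, and let $\alpha_j,\beta_j$ be the lifts of $\cD_j$ which they join. We may assume that these lines converge to lifted leaves $\alpha,\beta$ of $\mathcal L$. No lifted leaf of $\mathcal L$ separates $\alpha$ from $\beta$, since nearby lifts of $\cD_j$ would cross the interior of the wave. So $\alpha$ and $\beta$ are equal, or they are sides of one complementary triangle. In both cases they have a common endpoint.

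The half-leaf of $\alpha$ toward this endpoint is dense in $\mathcal L$. It therefore crosses a fixed short leaf segment of $\mathcal L'$ infinitely often, near its middle and at angles bounded away from zero. Far out along this half-leaf, the same lift of the segment also crosses $\beta$. Thus a lifted leaf of $\mathcal L'$ crosses both $\alpha$ and $\beta$. For large $j$, a lift of $\cE_j$ then crosses both $\alpha_j$ and $\beta_j$. This contradicts $(\ast)$.

By Remark \ref{waves} (a), it follows that $D_j$ either belongs to $\cD_j$ or has a wave whose length tends to infinity with $j$. So every Hausdorff limit of the $D_j$ contains a complete geodesic which does not cross $\mathcal L$. Hence every such limit equals $\mathcal L$.

\smallskip
(b) Suppose that along a subsequence there are paths in $\cC$ of fixed length from a meridian $D_j$ of $V_{\cD_j}$ to a meridian $E_j$ of $V_{\cE_j}$. Hausdorff limits of disjoint curves do not cross. So (a), and induction along the paths, give $E_j\to\mathcal L$.

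Every half-leaf of $\mathcal L$ crosses $\mathcal L'$. By compactness there is a length $L_0$ such that, for large $j$, every segment of $E_j$ of length $L_0$ crosses $\cE_j$. Hence $E_j\notin\cE_j$, and $E_j$ has a wave of length at most $L_0$ with respect to $\cE_j$. Lift these waves as before, and let $\alpha_j,\beta_j$ be the lifts of $\cE_j$ which they join. In the limit we obtain a lifted leaf of $\mathcal L$ which meets two, possibly equal, lifted leaves $\alpha,\beta$ of $\mathcal L'$. It meets them transversely, because $\mathcal L$ and $\mathcal L'$ have no common leaf. This leaf of $\mathcal L$ is a limit of lifts of $\cD_j$, and for large $j$ these lifts cross both $\alpha_j$ and $\beta_j$. This again contradicts $(\ast)$.
\end{proof}

\begin{proposition}\label{snow-lower}
(a) There is a non-separating curve $A$ such that $A^\perp\times A^\perp\subset Y_2$.

(b) The set $SNOW(\Sigma)$ is dense in $\PML^2$.
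\end{proposition}

Part (b) is Proposition 5.6 of \cite{LM}; it follows from the same construction as (a).

\begin{proof}
View $\Sigma$ as the double of a torus $F$ with $g-1$ holes, and let $A$ be a non-separating curve in $F$. Cut $F$ into hexagons along $k$ essential arcs, one of which misses $A$. The doubles of these arcs form a complete decomposing system $\cD$, and some $D\in\cD$ misses $A$.

Let $\Omega\subset\PML$ be the open set on which the triangle inequalities of Remark \ref{waves} (b) hold strictly, in every pair-of-pants of $\cD$. The multicurve $\partial F$ lies in $\PML(\Sigma\smallsetminus A)$ and meets each curve of $\cD$ twice. So it lies in $\Omega$. It also shows that $A\notin\cD$, so that $i(\cD,A)>0$. Since curves are dense in $\PML(\Sigma\smallsetminus A)$, there is a curve $C\in\Omega$ which is disjoint from $A$ and different from $A$. Note that $i(\cD,C)>0$.

Let $\phi,\psi\in\Mod$ fix $A$ and satisfy $i(\phi C,\psi C)>0$. For $s,t\ge0$ put
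$$\phi_j=\phi\,T_C^j\,T_A^{\lfloor sj\rfloor},\qquad\psi_j=\psi\,T_C^j\,T_A^{\lfloor tj\rfloor}.$$
By \eqref{twist},
\begin{equation}\label{limits}
\begin{aligned}
\tfrac1j\,\phi_j\cD&\to i(\cD,C)\,\phi C+s\,i(\cD,A)\,A,\\
\tfrac1j\,\psi_j\cD&\to i(\cD,C)\,\psi C+t\,i(\cD,A)\,A .
\end{aligned}
\end{equation}
The curves $\phi_jD$ and $\psi_jD$ both miss $A$. So the diagram $(\phi_j\cD,\psi_j\cD)$ has distance at most $2$.

We check that it is $SNOW$ for large $j$. Put $y_j=\phi^{-1}\psi T_C^j\cD$. Then $\|y_j\|=O(j)$, $i(y_j,A)=i(\cD,A)$, and
$$\tfrac1j\,i(y_j,C)\to i(\cD,C)\,i(\psi C,\phi C)>0 .$$
Since $T_A$ commutes with $\phi$, $\psi$ and $T_C$, we have $\phi_j^{-1}\psi_j\cD=T_C^{-j}T_A^{m_j}y_j$ with $m_j=O(j)$. By \eqref{twist}, this system lies within distance $O(j)$ of $j\,i(y_j,C)\,C$, whose norm has order $j^2$. So it converges projectively to $C$, and lies in $\Omega$ for large $j$. Thus $\psi_j\cD$ has no wave with respect to $\phi_j\cD$. The converse holds by symmetry.

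By \ref{basics} (d), the pairs $(\phi C,\psi C)$ used here are dense in $\PML(\Sigma\smallsetminus A)^2$. So the limits in \eqref{limits} are dense in $A^\perp\times A^\perp$, which proves (a). If $s=t=0$, the verification of $SNOW$ does not require $\phi$ and $\psi$ to fix $A$. The limits $([\phi C],[\psi C])$ are then dense in $\PML^2$, which proves (b).
\end{proof}

\section{The size of the exceptional sets}

\begin{theorem}\label{main-all}
For each $g\ge2$ there is $c>0$ such that for all $n\ge0$
$$12g-16+c\ \le\ \dim_P X_n\ \le\ 12g-14-c .$$
In particular, the diagrams of distance greater than $n$ are generic in the set of all diagrams.
\end{theorem}

\begin{proof}
All the sets $\Lambda^*(V)$ are bi-Lipschitz images of one of them, $\Lambda^*$, and there are countably many. So Propositions \ref{Z} and \ref{structure} give
$$\dim_PX_n\le\max\{12g-16,\ 2\dimB\Lambda^*\}.$$
By Lemma \ref{walls} (a), $X_n$ contains $\Lambda(V)\times\Lambda(W)$ for every splitting with $d(V,W)\le n$, and this is a bi-Lipschitz image of $\Lambda\times\Lambda$. Hence $\dim_PX_n\ge2\dim_P\Lambda$. Neither bound depends on $n$, and Theorem \ref{limitset} provides $c$.

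Diagrams are dense in $\PML^2$, and $X_n$ is a closed set of measure zero. So the diagrams outside $X_n$ are dense too. This proves genericity.
\end{proof}

\begin{theorem}\label{main-snow}
For all $n\ge0$ one has $\dim_PY_n\le12g-16$. For $n\ge2$
$$\dim_HY_n=\dim_PY_n=12g-16 .$$
\end{theorem}

\begin{proof}
Let $(\lambda,\mu)\in Y_n\smallsetminus Z$. By Proposition \ref{snow-upper} (b) and symmetry, neither $\lambda$ nor $\mu$ is maximal. So, by \ref{basics} (c), the set $Y_n\smallsetminus Z$ lies in countably many polyhedra of dimension at most $2(2k-2)=12g-16$. Together with Proposition \ref{Z} this gives the upper bound.

For $n\ge2$, Proposition \ref{snow-lower} (a) shows that $Y_n$ contains the polyhedron $A^\perp\times A^\perp$, of dimension $12g-16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{splittings}]
The closure of $\sigma(\mathcal H^g\smallsetminus\mathcal H^g_n)$ lies in $X_n$, so it has measure zero. It remains to show that $\sigma(\mathcal H^g_n)$ is dense.

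Let $\lambda\ne\mu$ be maximal and uniquely ergodic; such pairs are dense in $\PML^2$. By Proposition \ref{snow-lower} (b) there are $SNOW$ diagrams $(\cD_j,\cE_j)\to(\lambda,\mu)$. By Proposition \ref{snow-upper} (b), their splittings belong to $\mathcal H^g_n$ for large $j$. By Proposition \ref{snow-upper} (a), applied to both sides, the curves of the two systems in $\sigma(V_{\cD_j},V_{\cE_j})$ converge to $\supp\lambda$ and $\supp\mu$ respectively. Unique ergodicity now gives $\sigma(V_{\cD_j},V_{\cE_j})\to(\lambda,\mu)$.
\end{proof}

\end{document}
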